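\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ERR}{\mathrm{ERR}}
\newcommand{\hyp}[1]{\textup{\textbf{(#1)}}}
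\newcommand{\hxi}{\textup{\textbf{(A$\boldsymbol{\xi^N}$)}}}

\title{Optimal convergence rates of modified explicit schemes\\ for BSDEs with monotone drivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Explicit schemes for backward stochastic differential equations (BSDEs) can explode when the driver $f$ grows superlinearly in $y$. Lionnet, dos Reis and Szpruch proved that convergence is restored if $f$ is replaced by a suitably tamed driver $f^h$. For monotone, locally Lipschitz drivers of polynomial growth and a taming error of size $h^\alpha$, they obtained the strong $L^2$ order $\min(\alpha,1)/2$.

We prove that the order is $\min(\alpha,1/2)$, in every $L^p$, and that no regularity in $y$ is needed, either for $f$ or for $f^h$. The driver may be vector-valued and discontinuous, and the forward diffusion may be degenerate. Polynomial growth can be relaxed as well, and it can be dropped when the terminal condition is bounded. For the taming $f/(1+h^\alpha|f|)$ we settle the whole range of exponents: the order $\min(\alpha,1/2)$ holds and is optimal for $0<\alpha\le1$, and for every $\alpha>1$ the scheme can diverge in probability.
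\end{abstract}

\noindent\textbf{Keywords:} FBSDE, monotone driver, discontinuous driver, modified explicit scheme, taming, path regularity.

\noindent\textbf{MSC:} 65C30, 60H35, 60H10.

\tableofcontents

%==================================================================
\section{Introduction}

The works of Zhang \cite{Zha04} and Bouchard and Touzi \cite{BT04} showed that, for Lipschitz data, Euler-type schemes approximate the solution of the forward-backward system
\begin{align}
X_t&=x_0+\int_0^t b(s,X_s)\ud s+\int_0^t\sigma(s,X_s)\ud W_s,\label{SDE}\\
Y_t&=g(X_T)+\int_t^T f(s,Y_s,Z_s)\ud s-\int_t^T Z_s\ud W_s\label{BSDE}
\end{align}
with strong order $1/2$ in the time-step $h$. This system represents the solution of the semilinear PDE
\[
\partial_tv+\tfrac12(\sigma\sigma^*)\cdot v_{xx}+b\cdot v_x+f(t,v,v_x\sigma)=0,\qquad v(T,\cdot)=g .
\]
Many reaction terms $f$ are not Lipschitz in $y$ but are monotone, that is, one-sided Lipschitz. Examples are $y-y^3$ (Allen--Cahn), $-\sinh y$ (Poisson--Boltzmann), $-|y|^{\nu-1}y$ with $0<\nu<1$ (strong absorption) and $-\operatorname{sign}y$. Monotonicity and continuity in $y$ suffice for \eqref{BSDE} to be well posed \cite{Par99,BDHPS03}.

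\paragraph*{}
The numerical theory has so far required considerably more. Lionnet, dos Reis and Szpruch \cite{LRS15} considered monotone drivers whose local Lipschitz constant grows polynomially. They showed that the implicit scheme has order $1/2$ and that the explicit scheme may explode. In \cite{LRS18}, following the tamed schemes for SDEs \cite{HJK12,Sab13}, they replaced $f$ in the explicit scheme by a modified driver $f^h$. They assumed that $f^h$ grows at most like $h^{-1/2}|y|$, is Lipschitz and monotone up to small remainders, and is within $h^\alpha$ of $f$ up to a polynomial weight. Their main theorem then bounds the squared $L^2$ error by $C(h+h^{\alpha})$. For multiplicative tamings their assumptions require $\alpha\le1/2$, so that the resulting order is at most $1/4$.

Order $1/2$ was also obtained for a full-projection scheme in \cite{LRS16}, and adapted time-steps were studied in \cite{Lio16}, in both cases for locally Lipschitz drivers of polynomial growth. Less is known without the local Lipschitz condition. Ito, Zhang and Zou \cite{IZZ18} established the convergence of splitting schemes for maximal monotone drivers. Maticiuc and Rotenstein \cite{MR12} treated scalar equations with a subdifferential term, possibly a reflection, and obtained order $1/6$ for a penalized scheme. For forward SDEs with maximal monotone drift, Eisenmann, Kov\'acs, Kruse and Larsson \cite{EKKL22} proved order $1/4$ for the implicit scheme. We are not aware of an earlier proof of order $1/2$, for an explicit or an implicit BSDE scheme, under monotonicity alone.

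\paragraph*{}
The present paper improves the main theorem of \cite{LRS18}, for the same schemes, in the following ways.
\begin{itemize}
\item The bound on the squared error becomes $C(h+h^{2\alpha})$, which is optimal. In particular, the multiplicative tamings with $\alpha=1/2$ have order $1/2$.
\item All regularity of $f$ in $y$ is removed, including continuity. All regularity and monotonicity assumptions on $f^h$ are removed too.
\item Polynomial growth is relaxed to growth like $\exp(|y|^\nu)$, $\nu<2$, when $\sigma$ is bounded, and to arbitrary growth when $g$ is bounded.
\item The error is controlled in every $L^p$, with the maximum over the grid inside the expectation.
\item Milder tamings are allowed, up to the classical $f/(1+h|f|)$. Within the family $f/(1+h^\alpha|f|)$, this is exactly where convergence stops.
\end{itemize}

\paragraph*{}
Without a Lipschitz constant, the difference $f(Y_t)-f(Y_{t_i})$ cannot be estimated, so the usual splitting into local errors and stability is unavailable. Instead we apply monotonicity directly between the scheme at a grid point and a continuous-time solution at intermediate times. This device is classical for deterministic evolution equations \cite{Rul96,NSV00} and is also used in \cite{EKKL22}. In our setting it leaves behind the conditional covariance of $Y_t$ and $f(Y_t)$ over one time-step. The Cauchy--Schwarz inequality bounds this covariance by $h^{1/2}$, which gives only order $1/4$.

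Our main observation is that, to leading order, the covariance is $h$ times a part of the dissipation produced by $\partial_yf$ in the equation for the gradient of the solution. The energy estimate for that equation bounds the total dissipation by a constant which does not involve the size of $\partial_yf$. As in \cite{Zha04}, we carry this out for an auxiliary BSDE driven by an Euler scheme, and the gradient equation also yields the path regularity of $Z$.

\paragraph*{}
Section \ref{sec:setup} contains the assumptions and the main results. Section \ref{sec:size} shows that the schemes do not explode. Section \ref{sec:ref} constructs the auxiliary solution and proves the covariance estimate. Convergence is proved in Section \ref{sec:conv} and optimality in Section \ref{sec:opt}. Appendix \ref{app:aux} collects auxiliary results, and Appendix \ref{app:ver} checks the assumptions for concrete tamings.

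%==================================================================
\section{Assumptions, schemes and main results}\label{sec:setup}

\paragraph{Notation.}
Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with augmented natural filtration $(\cF_t)$. For $N\ge1$ we put $h=T/N$, $t_i=ih$ and $\Delta W_{i+1}=W_{t_{i+1}}-W_{t_i}$. We write $\E_t=\E[\,\cdot\,|\cF_t]$ and $\E_i=\E_{t_i}$. Vectors and matrices carry the Euclidean norm, $^*$ is transposition, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Covariances are scalar:
\[
\Cov_i(\eta,\zeta)=\E_i\sca{\eta-\E_i\eta}{\zeta-\E_i\zeta},\qquad \Var_i(\eta)=\Cov_i(\eta,\eta).
\]
The spaces $\mathcal S^2$ and $\mathcal H^2$ consist of the continuous adapted processes with $\E\sup_t|Y_t|^2<\infty$ and of the progressive processes with $\E\int_0^T|Z_t|^2\ud t<\infty$.

A family of nonnegative random variables indexed by $N$ is called \emph{moderate} if it is bounded in $L^q$ for every $q<\infty$. The letter $\Theta$ denotes a moderate family and $C$ a constant independent of $N$. Both may change from line to line, but neither depends on $i$ or $t$. Sums and products of moderate families are moderate, and so is $\sup_t\E_t\Theta$, by Doob's inequality.

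\subsection{Assumptions on the continuous-time dynamics}

\paragraph{The SDE and the terminal condition.}
Fix $L\ge1$. The coefficients $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ satisfy $|b(t,0)|+|\sigma(t,0)|\le L$ and
\[
|b(t',x')-b(t,x)|+|\sigma(t',x')-\sigma(t,x)|\le L\big(|x'-x|+(1+|x|)|t'-t|^{1/2}\big).
\]
The function $g:\R^d\to\R^n$ is $L$-Lipschitz, and $\xi=g(X_T)$.

\paragraph{The driver.}
The function $f:[0,T]\times\R^n\times\R^{n\times d}\to\R^n$ is Borel and satisfies, for all values of the arguments,
\begin{itemize}
\item[\hyp{Mon}] $\sca{y'-y}{f(t,y',z)-f(t,y,z)}\le L|y'-y|^2$,
\item[\hyp{Reg}] $|f(t',y,z')-f(t,y,z)|\le L\big(|t'-t|^{1/2}+|z'-z|\big)$.
\end{itemize}
A monotone map defined on all of $\R^n$ is locally bounded \cite{Roc69}. Hence there is always a nondecreasing function $\varphi$ with
\[
|f(t,y,0)|\le\varphi(|y|)\qquad\text{and}\qquad\varphi(r)\ge1+r .
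\]
We fix such a function and balance its growth against the tails of $\xi$.
\begin{itemize}
\item[\hyp{Growth}] One of the following holds.
\begin{enumerate}
\item $\varphi$ has polynomial growth.
\item $\sigma$ is bounded and $\varphi(r)\le C\exp(Cr^\nu)$ for some $\nu<2$.
\item $g$ is bounded.
\end{enumerate}
\end{itemize}
These assumptions are in force throughout. With the first case of \hyp{Growth}, they are those of \cite{LRS18} without the local Lipschitz condition (RegY).

For $\eta\in L^2$ let $\eta^\sharp=1+\sup_t(\E_t|\eta|^2)^{1/2}$. We call a family $(\eta_N)$ \emph{admissible} if $\varphi(\lambda\eta_N^\sharp)$ is moderate for every $\lambda\ge1$. By Lemma \ref{lem:adm}, the constant family $\xi$ is admissible.

\paragraph{The solution of the BSDE.}
Since $f$ may jump, we fill in its graph in the usual way:
\[
\ff(t,y,z)=\big\{v\in\R^n:\ \sca{y'-y}{f(t,y',z)-v}\le L|y'-y|^2\ \text{ for all }y'\in\R^n\big\}.
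\]
This set contains $f(t,y,z)$. If $f$ is continuous in $y$ it contains nothing else, as one sees by taking $y'=y+\epsilon u$ and letting $\epsilon\downarrow0$. For $f(y)=-\operatorname{sign}y$ we get $\ff(0)=[-1,1]$. The choices $y'=0$ and $y'=y-v/|v|$ show that every $v\in\ff(t,y,z)$ satisfies
\begin{equation}\label{eq:vbounds}
\sca yv\le C(1+|y|^2)+L|y||z|,\qquad |v|\le L+\varphi(|y|+1)+L|z| .
\end{equation}
A \emph{solution} of \eqref{BSDE} is a triple $(Y,Z,F)\in\mathcal S^2\times\mathcal H^2\times\mathcal H^2$ with
\[
Y_t=\xi+\int_t^TF_s\ud s-\int_t^TZ_s\ud W_s,\qquad F_t\in\ff(t,Y_t,Z_t)\quad \ud t\otimes\ud\bP\text{-a.e.}
\]
For drivers continuous in $y$ this is the classical notion. It\^o's formula for $e^{Ct}|Y_t|^2$ and the first bound in \eqref{eq:vbounds} give, for any solution,
\begin{equation}\label{eq:apriori}
|Y_t|^2+\E_t\int_t^T|Z_s|^2\ud s\le C\big(1+\E_t|\xi|^2\big),\qquad\text{hence}\qquad\varphi(|Y_t|+1)\le\Theta .
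\end{equation}
A solution exists (Appendix \ref{app:exist}) and is unique (Proposition \ref{prop:true}).

\subsection{Time-discretization: dynamics and assumptions}

\paragraph{The modified explicit schemes.}
We study the schemes of \cite{LRS18}. Fix $\theta'\in[0,1]$, set $Y_N=\xi^N$ and, for $i=N-1,\dots,0$,
\begin{equation}\label{scheme}
\left\{\begin{aligned}
Y_i&=\E_i\big[Y_{i+1}+hf^h(t_i,Y_{i+1},Z_i)\big],\\
Z_i&=\E_i\big[\big(Y_{i+1}+(1-\theta')hf^h(t_i,Y_{i+1},0)\big)H_{i+1}^*\big].
\end{aligned}\right.
\end{equation}
Integer subscripts refer to the scheme and time subscripts to the solution. Below, $K\ge1$ is a fixed constant.
\begin{itemize}
\item[\hxi] The variables $\xi^N$ are $\cF_T$-measurable and form an admissible family.
\item[\hyp{AH}] The $\R^d$-valued variable $H_{i+1}$ is $\cF_{t_{i+1}}$-measurable, independent of $\cF_{t_i}$ and centered. Moreover $\E[H_{i+1}H_{i+1}^*]\le h^{-1}I_d$ and $\E|H_{i+1}-\Delta W_{i+1}/h|^2\le K$.
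\end{itemize}
For polynomial $\varphi$, \hxi{} just says that $|\xi^N|$ is moderate. In all three cases of \hyp{Growth} it holds for $\xi^N=g(X^N_N)$, where $X^N$ is the Euler scheme of \eqref{SDE}, and then $\|\xi-\xi^N\|_p\le C_ph^{1/2}$ for all $p$ (Lemma \ref{lem:adm}).

\paragraph{Assumptions on the tamed driver.}
The function $f^h$ is Borel, and there are $\alpha>0$ and $\ell\ge1$ such that, for all $h,t,y,z$,
\begin{itemize}
\item[\hyp{TGrowth}] $|f^h(t,y,z)|\le K\big(\varphi(|y|)+|z|\big)$,
\item[\hyp{TStab}] $\sca{y}{f^h(t,y,z)}+h|f^h(t,y,z)|^2+h|f^h(t,y,0)|^2\le K(1+|y|)(1+|y|+|z|)+Kh|z|^2$,
\item[\hyp{TCvg}] $|f(t,y,z)-f^h(t,y,z)|\le Kh^\alpha\big(\varphi(|y|)+|z|\big)^\ell$.
\end{itemize}
Every tamed driver allowed in \cite{LRS18} satisfies these conditions (Appendix \ref{app:LRS}).

\subsection{Main results and outline of the proof}

Let $\mathcal Z_N=\sum_{i=0}^{N-1}\int_{t_i}^{t_{i+1}}|Z_t-Z_i|^2\ud t$. We use the error criteria
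\[
\ERR_N=\Big(\max_{0\le i\le N}\E|Y_{t_i}-Y_i|^2+\E\mathcal Z_N\Big)^{1/2},\qquad
\ERR_{N,p}=\Big\|\max_{0\le i\le N}|Y_{t_i}-Y_i|\Big\|_p+\big\|\mathcal Z_N^{1/2}\big\|_p .
\]
By Jensen's inequality, $\ERR_N$ dominates the criterion of \cite{LRS18}, in which $Z_t$ is replaced by $h^{-1}\E_i\int_{t_i}^{t_{i+1}}Z_s\ud s$.

\begin{theorem}\label{thm:main}
Assume \hxi, \hyp{AH}, \hyp{TGrowth}, \hyp{TStab} and \hyp{TCvg}. There are a constant $C$ and a moderate family $\Theta$ such that, for all $N\ge1$ and $0\le i\le N$, almost surely,
\begin{equation}\label{eq:main}
|Y_{t_i}-Y_i|^2+\E_i\sum_{j=i}^{N-1}\int_{t_j}^{t_{j+1}}|Z_t-Z_j|^2\ud t\le\E_i\Big[C|\xi-\xi^N|^2+(h+h^{2\alpha})\Theta\Big].
\end{equation}
Moreover, for every $p>2$,
\[
\ERR_N\le C\big(\|\xi-\xi^N\|_2+h^{1/2}+h^\alpha\big),\qquad
\ERR_{N,p}\le C_p\big(\|\xi-\xi^N\|_p+h^{1/2}+h^\alpha\big).
\]
The constants depend on $f$ only through $L$ and $\varphi$.
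\end{theorem}

The second result describes completely a family of tamings that uses only the values of $f$.

\begin{theorem}\label{thm:range}
Let $f^h=f/(1+h^\alpha|f|)$ with $\alpha>0$, let $\xi^N=g(X^N_N)$ and assume \hyp{AH}.
\begin{enumerate}
\item If $\alpha\le1$, then $\ERR_{N,p}\le C_ph^{\min(\alpha,1/2)}$ for all $p<\infty$.
\item For every $\alpha\le1$ there are data with $\ERR_N\ge ch^{\min(\alpha,1/2)}$ for some $c>0$ and all $N$.
\item For every $\alpha>1$ there are data with $n=d=1$, $X=W$ and $f(y)=-y^m$, $m$ odd, such that $\max_i|Y_{t_i}-Y_i|\to\infty$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}
Assumption \hyp{TStab} serves only to make $\max_i\varphi(|Y_i|+1)$ moderate. Thus, for polynomial $\varphi$, any scheme satisfying the other assumptions obeys Theorem \ref{thm:main} as soon as $\max_i|Y_i|$ is moderate, a condition which is also necessary for convergence in every $L^p$. When $g$ is bounded, the untamed explicit scheme already has order $1/2$ (Appendix \ref{app:bounded}). As in \cite{LRS18}, the driver does not depend on $x$ and conditional expectations are computed exactly. Reflected equations are not covered, since $f$ is finite everywhere.
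\end{remark}

\paragraph{Outline of the proof.}
We first bound the scheme almost surely (Proposition \ref{prop:size}). For each $N$ we then build a reference solution $(\wt Y,\wt Z)$, which solves a BSDE with smoothed data, and prove regularity estimates for it that are uniform in the smoothing (Proposition \ref{prop:reg}). Finally we compare both the true solution and the scheme with this reference (Propositions \ref{prop:true} and \ref{prop:step}). The driver value used by the scheme on $[t_i,t_{i+1}]$ is $\cF_{t_{i+1}}$-measurable, so we compare it with the reference driver on the \emph{next} interval $[t_{i+1},t_{i+2}]$. After this shift, the remaining covariance involves only the reference solution.

Assumption \hyp{TStab} implies that $f^h$ has linear growth for each fixed $h$. So for any fixed $N$ the output of the scheme has all moments. By \eqref{eq:apriori} and Lemma \ref{lem:garsia}, so do $\sup_t|Y_t|$ and $\int_0^T|Z_t|^2\ud t$. Theorem \ref{thm:main} is therefore trivial for $N$ in a bounded range. \emph{In Sections \ref{sec:size} to \ref{sec:conv} we make the assumptions of Theorem \ref{thm:main} and suppose that $h\le h_0$}, where $h_0\le1$ is a constant that will be decreased finitely many times.

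%==================================================================
\section{Size estimates and non-explosion of the schemes}\label{sec:size}

We abbreviate $G_{i+1}=f^h(t_i,Y_{i+1},Z_i)$ and $G^0_{i+1}=f^h(t_i,Y_{i+1},0)$. For every $\eta\in L^2$,
\begin{equation}\label{eq:bessel}
h\,\big|\E_i[\eta H_{i+1}^*]\big|^2\le\Var_i(\eta).
\end{equation}
Indeed, if $\eta$ is scalar and $u=\E_i[\eta H_{i+1}]$, then \hyp{AH} gives $|u|^2=\E_i[(\eta-\E_i\eta)\sca{H_{i+1}}{u}]\le\Var_i(\eta)^{1/2}h^{-1/2}|u|$. The general case follows by summing over components.

\begin{proposition}\label{prop:size}
We have $|Y_i|^2\le C(1+\E_i|\xi^N|^2)$ for all $i$. Consequently $\varphi(|Y_i|+1)\le\Theta$.
\end{proposition}

\begin{proof}
Let $\eta=Y_{i+1}+hG_{i+1}$ and $Q=\E_i[|G_{i+1}|^2+|G^0_{i+1}|^2]$. By \eqref{eq:bessel},
\[
h|Z_i|^2\le\Var_i\big(\eta+h((1-\theta')G^0_{i+1}-G_{i+1})\big)\le2\Var_i(\eta)+4h^2Q .
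\]
Since $|Y_i|^2+\Var_i(\eta)=\E_i|\eta|^2$, it follows from \hyp{TStab} and Young's inequality that
\begin{align*}
|Y_i|^2+\tfrac14h|Z_i|^2&\le\E_i|Y_{i+1}|^2+2h\big(\E_i\sca{Y_{i+1}}{G_{i+1}}+hQ\big)\\
&\le(1+Ch)\E_i|Y_{i+1}|^2+Ch+\big(\tfrac18+2Kh\big)h|Z_i|^2 .
\end{align*}
For $h\le1/(16K)$ the last term is absorbed by the left side. Iterating gives the first claim, and the second follows from \hxi.
\end{proof}

%==================================================================
\section{A smooth reference solution and its regularity}\label{sec:ref}

\subsection{Construction}

In any Euclidean space, let $\varrho_h$ be a smooth probability density supported in the centered ball of radius $h$. Let $\pi(z)=\vartheta(|z|)z/|z|$, where $\vartheta$ is smooth, $0\le\vartheta'\le1$, $\vartheta(r)=r$ for $r\le1/h$, and $\vartheta$ is constant on $[2/h,\infty)$. Then $\pi$ is bounded and $1$-Lipschitz, $|\pi(z)|\le|z|$ and $|z-\pi(z)|\le h|z|^2$. Define
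\begin{gather*}
\wt b_i=b(t_i,\cdot)*\varrho_h,\qquad\wt\sigma_i=\sigma(t_i,\cdot)*\varrho_h,\qquad\wt g=\pi\circ(g*\varrho_h),\\
\wt f_i(y,z)=\big(f(t_i,\cdot,\cdot)*\varrho_h\big)(y,\pi(z)).
\end{gather*}
The first three functions are smooth and $L$-Lipschitz. The driver $\wt f_i$ is smooth, satisfies \hyp{Mon}, is $L$-Lipschitz in $z$, and obeys
\begin{equation}\label{eq:ftilde}
|\wt f_i(y,z)|\le\varphi(|y|+1)+L(1+|z|).
\end{equation}
It need not be close to $f$ pointwise. The next lemma is the substitute for closeness.

\begin{lemma}\label{lem:almost}
For every $\gamma>0$ there is $C_\gamma$ such that, whenever $|t-t_i|\le h$ and $v\in\ff(t,y',z')$,
\[
\sca{y-y'}{\wt f_i(y,z)-v}\le\gamma|z-z'|^2+C_\gamma|y-y'|^2+C_\gamma h\big(\varphi(|y|+1)+\varphi(|y'|+1)+|z|^4\big).
\]
\end{lemma}

\begin{proof}
The value $\wt f_i(y,z)$ is an average of vectors $f(t_i,y-u,\pi(z)-u')$ with $|u|,|u'|\le h$. By \hyp{Reg}, such a vector is within $L(h^{1/2}+h+h|z|^2+|z-z'|)$ of $w=f(t,y-u,z')$. By the definition of $\ff$,
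\[
\sca{y-y'}{w-v}=\sca{y-u-y'}{w-v}+\sca u{w-v}\le2L|y-y'|^2+2Lh^2+h(|w|+|v|).
\]
By \eqref{eq:vbounds}, $|w|+|v|\le\varphi(|y|+1)+\varphi(|y'|+1)+L+2L|z|+2L|z-z'|$. We conclude with Young's inequality.
\end{proof}

Let $\psi_i(x,w)=x+h\wt b_i(x)+\wt\sigma_i(x)w$. Define the Euler scheme $\wt X_0=x_0$, $\wt X_{i+1}=\psi_i(\wt X_i,\Delta W_{i+1})$, and put $\wt\xi=\wt g(\wt X_N)$. By Lemma \ref{lem:adm}, $\wt\xi$ is admissible and
\begin{equation}\label{eq:euler}
\max_i|\wt X_i|\le\Theta,\qquad|\wt\xi-\xi|^2\le h\Theta .
\end{equation}
Starting from $U_N=\wt g$, we define $V_i:[0,h]\times\R^d\times\R^d\to\R^n$ and $U_i$ backwards by
\begin{equation}\label{eq:pde}
\begin{gathered}
\partial_\tau V_i+\tfrac12\Delta_wV_i+\wt f_i(V_i,\nabla_wV_i)=0,\\
V_i(h,x,w)=U_{i+1}(\psi_i(x,w)),\qquad U_i(x)=V_i(0,x,0).
\end{gathered}
\end{equation}
In this semilinear heat equation $x$ is only a parameter. For fixed $N$, the solutions are bounded and smooth, with all derivatives of polynomial growth (Lemma \ref{lem:pde}). For $t\in[t_i,t_{i+1})$ we set
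\[
(\wt Y_t,\wt Z_t)=(V_i,\nabla_wV_i)(t-t_i,\wt X_i,W_t-W_{t_i}),\qquad\wt F_t=\wt f_i(\wt Y_t,\wt Z_t),\qquad z_i=\wt Z_{t_i},
\]
and $\wt Y_T=\wt\xi$. Then $\wt Y$ is continuous, and It\^o's formula gives
\begin{equation}\label{eq:refBSDE}
\wt Y_t=\wt\xi+\int_t^T\wt F_s\ud s-\int_t^T\wt Z_s\ud W_s .
\end{equation}
Since $\sca y{\wt f_i(y,z)}\le C(1+|y|^2)+L|y||z|$, the argument for \eqref{eq:apriori} shows that $\varphi(|\wt Y_t|+1)\le\Theta$.

\subsection{The gradient estimate}

Fix $i$ and $x$, and let $B$ be a Brownian motion started at $0$. In this subsection $V=V_i$ and its derivatives are evaluated at $(\tau,x,B_\tau)$, and $\partial_k=\partial_{w_k}$. Put
\[
A_\tau=\partial_y\wt f_i(V,\nabla_wV),\qquad J_\tau=\partial_z\wt f_i(V,\nabla_wV).
\]
The operator norm of $J_\tau$ is at most $L$, and $\sca u{(L-A_\tau)u}\ge0$ for all $u\in\R^n$. The matrix $A_\tau$ is bounded for fixed $N$, but its size will never enter a constant.

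\begin{proposition}\label{prop:grad}
There are functions $a_i:\R^d\to[0,C]$ such that $|\nabla U_i|\le C$ and
\begin{gather}
|\nabla U_i(x)|^2+\tfrac14a_i(x)\le(1+Ch)\,\E\big|\nabla U_{i+1}(\psi_i(x,B_h))\big|^2,\label{g1}\\
\E\int_0^h\Big(|\nabla_w^2V|^2+\sum_{k=1}^d\sca{\partial_kV}{(L-A_\tau)\partial_kV}\Big)\ud\tau\le C(1+|x|^2)\,a_i(x),\label{g2}\\
|\nabla_wV|\le C(1+|x|),\qquad\big|\nabla_wV_i(0,x,0)-\nabla U_i(x)\wt\sigma_i(x)\big|\le Ch^{1/2}(1+|x|).\label{g3}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: the linear equation.} Consider the BSDE, with values in $\R^n\times\R^{n\times d}$,
\begin{equation}\label{lin}
p_\tau=p_h+\int_\tau^h(A_sp_s+J_s\lambda_s+\kappa_s)\ud s-\int_\tau^h\lambda_s\ud B_s .
\end{equation}
It\^o's formula and $2L|p||\lambda|\le2L^2|p|^2+\frac12|\lambda|^2$ give
\begin{equation}\label{energy}
|p_\tau|^2+\E_\tau\int_\tau^h\Big(\tfrac12|\lambda_s|^2+2\sca{p_s}{(L-A_s)p_s}\Big)\ud s\le\E_\tau|p_h|^2+\E_\tau\int_\tau^h\big(C|p_s|^2+2|p_s||\kappa_s|\big)\ud s .
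\end{equation}
If $p_h=0$, then $2|p||\kappa|\le h^{-1}|p|^2+h|\kappa|^2$ and Gronwall's lemma yield
\begin{equation}\label{source}
|p_0|^2\le Ch\,\E\int_0^h|\kappa_s|^2\ud s .
\end{equation}

For $u\in\R^d$, let $(P_\tau u,\lambda^u_\tau)$ solve \eqref{lin} with $\kappa=0$ and terminal value $\nabla U_{i+1}(\psi_i(x,B_h))u$. This is linear in $u$ and defines an $n\times d$ matrix $P_\tau$. With $(\be_k)$ the canonical basis, put
\[
|\Lambda_\tau|^2=\sum_k|\lambda^{\be_k}_\tau|^2,\qquad\mathcal D_\tau=\operatorname{tr}\big(P_\tau^*(L-A_\tau)P_\tau\big)\ge0,\qquad a_i(x)=\E\int_0^h\big(|\Lambda_\tau|^2+\mathcal D_\tau\big)\ud\tau .
\]
Summing \eqref{energy} over $u=\be_k$ and applying Gronwall's lemma, we get
\begin{equation}\label{Penergy}
|P_\tau|^2\le e^{Ch}\E_\tau|P_h|^2,\qquad|P_0|^2+\tfrac12a_i(x)\le(1+Ch)\E|P_h|^2 .
\end{equation}

\emph{Step 2: derivatives in $w$.} Write $\sigma=\wt\sigma_i(x)$. Differentiating \eqref{eq:pde} shows that $(\partial_kV,\nabla_w\partial_kV)$ solves \eqref{lin} with $\kappa=0$ and terminal value $P_h\sigma\be_k$. By uniqueness,
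\begin{equation}\label{ZP}
\nabla_wV=P_\tau\sigma,\qquad|\nabla_w^2V|\le|\sigma||\Lambda_\tau| .
\end{equation}
The symmetric part of $P_\tau^*(L-A_\tau)P_\tau$ is positive semidefinite, so
\[
\sum_k\sca{\partial_kV}{(L-A_\tau)\partial_kV}=\operatorname{tr}\big(\sigma^*P_\tau^*(L-A_\tau)P_\tau\sigma\big)\le|\sigma|^2\mathcal D_\tau .
\]
This proves \eqref{g2}.

\emph{Step 3: derivatives in $x$.} Fix a unit vector $u$, and let $b'\in\R^d$ and $\sigma'\in\R^{d\times d}$ be the derivatives of $\wt b_i$ and $\wt\sigma_i$ at $x$ in the direction $u$. Both are bounded by $L$. Put $u_\tau=u+\tau b'+\sigma'B_\tau$. The process $(\nabla_xV)u$ solves \eqref{lin} with $\kappa=0$ and terminal value $P_hu_h$. By the product rule, $(P_\tau u_\tau,\ \lambda_\tau^{u_\tau}+P_\tau\sigma')$ solves \eqref{lin} with the same terminal value and with
\[
\kappa_\tau=-J_\tau(P_\tau\sigma')-P_\tau b'-\sum_k\lambda_\tau^{\sigma'\be_k}\be_k,\qquad|\kappa_\tau|\le C(|P_\tau|+|\Lambda_\tau|).
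\]
The matrix $A_\tau$ does not appear in $\kappa_\tau$, because it multiplies $P_\tau$ on the left while $u_\tau$ multiplies it on the right. We apply \eqref{source} to the difference of the two solutions and sum over $u=\be_k$. With \eqref{Penergy}, this gives a constant $C_1$ such that
\begin{equation}\label{UP}
|\nabla U_i(x)-P_0|^2\le C_1h\big(h\,\E|P_h|^2+a_i(x)\big).
\end{equation}

\emph{Step 4: conclusion.} For $h\le1/(8C_1)$, Young's inequality and \eqref{UP} give
\begin{align*}
|\nabla U_i(x)|^2&\le(1+8C_1h)|P_0|^2+\Big(1+\frac1{8C_1h}\Big)|\nabla U_i(x)-P_0|^2\\
&\le(1+8C_1h)|P_0|^2+\tfrac14\big(h\,\E|P_h|^2+a_i(x)\big).
\end{align*}
Inserting \eqref{Penergy} proves \eqref{g1}. Since $|\nabla U_N|\le C$, iterating \eqref{g1} gives $|\nabla U_i|\le C$, and then $a_i\le C$. Now \eqref{Penergy} and \eqref{UP} give $|P_\tau|\le C$ and $|\nabla U_i(x)-P_0|\le Ch^{1/2}$. Together with \eqref{ZP}, this is \eqref{g3}.
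\end{proof}

\subsection{Path regularity and the covariance estimate}

The following lemma transfers derivatives from a rough function $F$ to a regular function $v$.

\begin{lemma}\label{lem:gauss}
Let $v,F:\R^d\to\R^n$ be smooth, with all derivatives of polynomial growth. Under the law $\mathcal N(0,\tau I_d)$, with $\|\cdot\|$ the $L^2$ norm,
\begin{gather*}
\big|\Cov(v,F)-\tau\E\sca{\nabla v}{\nabla F}\big|\le\tau\|\nabla^2v\|\,\|F\|,\\
|\Cov(\nabla v,\nabla F)|\le\sqrt2\,\|\nabla^2v\|\,\|F\|,\qquad|\E\nabla F|\le\tau^{-1/2}\|F\| .
\end{gather*}
\end{lemma}

\begin{proof}
Let $v_k$ and $F_k$ be the Hermite components of degree $k$, and $c_k=\E\sca{v_k}{F_k}$. Then
\[
\Cov(v,F)=\sum_{k\ge1}c_k,\qquad\tau\E\sca{\nabla v}{\nabla F}=\sum_{k\ge1}kc_k,\qquad\tau\Cov(\nabla v,\nabla F)=\sum_{k\ge2}kc_k .
\]
Also $\tau^2\|\nabla^2v\|^2=\sum_kk(k-1)\|v_k\|^2$ and $\tau|\E\nabla F|^2=\|F_1\|^2$. The claims follow from the Cauchy--Schwarz inequality, since $(k-1)^2\le k(k-1)$ and $k^2\le2k(k-1)$ for $k\ge2$.
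\end{proof}

\begin{proposition}\label{prop:reg}
We have
\begin{equation}\label{r0}
\varphi(|\wt Y_t|+1)+|\wt Z_t|+|\wt F_t|\le\Theta .
\end{equation}
Moreover, there are $\cF_{t_i}$-measurable variables $\varepsilon_i\ge0$ such that $\sum_{i<N}\varepsilon_i$ is moderate and
\begin{gather}
\E_i|\wt Z_t-z_i|^2\le\varepsilon_i\qquad\text{for }t\in[t_i,t_{i+1}],\ t<T,\label{r1}\\
-\int_{t_i}^{t_{i+1}}\Cov_i(\wt Y_t,\wt F_t)\ud t\le h\varepsilon_i .\label{r2}
\end{gather}
\end{proposition}

\begin{proof}
The bound \eqref{r0} follows from the bound on $\wt Y$ and from \eqref{g3}, \eqref{eq:euler} and \eqref{eq:ftilde}. We will take
\[
\varepsilon_i=C(1+|\wt X_i|^2)\,a_i(\wt X_i)+h\,\E_i\Theta,
\]
with $C$ and $\Theta$ large enough.

\emph{The sum of the $\varepsilon_i$.} By \eqref{g1} and $|\nabla U_i|\le C$,
\[
\tfrac14a_i(\wt X_i)\le\E_i|\nabla U_{i+1}(\wt X_{i+1})|^2-|\nabla U_i(\wt X_i)|^2+Ch .
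\]
Telescoping gives $\E_i\sum_{j\ge i}a_j(\wt X_j)\le C$. Since also $a_i\le C$, Lemma \ref{lem:garsia} applies, with a constant bound, to the process that increases linearly by $a_i(\wt X_i)$ over each $[t_i,t_{i+1}]$. Hence $\sum_ia_i(\wt X_i)$ is moderate, and so is $\sum_i\varepsilon_i$ by \eqref{eq:euler}.

For the rest of the proof we condition on $\cF_{t_i}$ and take $x=\wt X_i$ and $B_\tau=W_{t_i+\tau}-W_{t_i}$. Let $v=V_i(\tau,x,\cdot)$ and $F=\wt f_i(v,\nabla v)$. Moments refer to the law of $B_\tau$. By \eqref{r0}, $\|\nabla v\|^2+\|F\|^2\le\E_i\Theta$.

\emph{Proof of \eqref{r1}.} Along $B$, the process $\nabla v$ has drift $-\nabla F$ and diffusion coefficient $\nabla^2v$. By Lemma \ref{lem:gauss},
\begin{align*}
\frac{\mathrm d}{\mathrm d\tau}\Var(\nabla v)&=\|\nabla^2v\|^2-2\Cov(\nabla v,\nabla F)\le3\|\nabla^2v\|^2+\|F\|^2,\\
\Big|\frac{\mathrm d}{\mathrm d\tau}\E\nabla v\Big|&=|\E\nabla F|\le\tau^{-1/2}\|F\| .
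\end{align*}
At $\tau=0$ the variance is $0$ and the mean is $z_i$. Integrating and using \eqref{g2}, we get \eqref{r1} for $t<t_{i+1}$, and also for the left limit $\wt Z_{t_{i+1}-}=\nabla U_{i+1}(\wt X_{i+1})\wt\sigma_i(\wt X_i)$. If $t_{i+1}<T$, then \eqref{g3} gives
\[
|z_{i+1}-\wt Z_{t_{i+1}-}|\le Ch^{1/2}(1+|\wt X_{i+1}|)+C\big|\wt\sigma_{i+1}(\wt X_{i+1})-\wt\sigma_i(\wt X_i)\big| .
\]
The conditional second moment of the right side is at most $Ch(1+|\wt X_i|^2)$. This covers $t=t_{i+1}$.

\emph{Proof of \eqref{r2}.} Since $\partial_kF=A_\tau\partial_kv+J_\tau\nabla\partial_kv$, we have
\[
-\sca{\nabla v}{\nabla F}\le\sum_k\sca{\partial_kv}{(L-A_\tau)\partial_kv}+L|\nabla v||\nabla^2v| .
\]
The first inequality of Lemma \ref{lem:gauss} and $\tau\le h$ then give
\[
-\Cov(v,F)\le Ch\Big(\E\sum_k\sca{\partial_kv}{(L-A_\tau)\partial_kv}+\|\nabla^2v\|^2+\|\nabla v\|^2+\|F\|^2\Big).
\]
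We integrate over $\tau\in[0,h]$ and apply \eqref{g2}.
\end{proof}

%==================================================================
\section{Convergence of the schemes}\label{sec:conv}

\subsection{Distance from the reference to the solution}

\begin{proposition}\label{prop:true}
Every solution $(Y,Z,F)$ of \eqref{BSDE} satisfies
\[
|\wt Y_t-Y_t|^2+\E_t\int_t^T|\wt Z_s-Z_s|^2\ud s\le h\,\E_t\Theta .
\]
In particular, the solution is unique.
\end{proposition}

\begin{proof}
Lemma \ref{lem:almost} with $\gamma=1/4$, together with \eqref{eq:apriori} and \eqref{r0}, gives
\[
\sca{\wt Y_s-Y_s}{\wt F_s-F_s}\le\tfrac14|\wt Z_s-Z_s|^2+C|\wt Y_s-Y_s|^2+h\Theta .
\]
Apply It\^o's formula to $e^{2Cs}|\wt Y_s-Y_s|^2$ and use \eqref{eq:euler}. Uniqueness follows on letting $N\to\infty$, because the reference does not depend on the solution.
\end{proof}

\subsection{The one-step error estimate}

For $0\le i\le N-1$ define
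\[
D_{i+1}=\wt Y_{t_{i+1}}-Y_{i+1}-hG_{i+1},\qquad e_i=\E_iD_{i+1}=\E_i\wt Y_{t_{i+1}}-Y_i,\qquad\Delta_i=|Z_i-z_i|,
\]
and let $\delta=h+h^{2\alpha}$. By \hyp{TGrowth}, Proposition \ref{prop:size} and \eqref{r0},
\begin{equation}\label{Gbound}
|G_{i+1}|+|G^0_{i+1}|\le\Theta+K\Delta_i .
\end{equation}
We first estimate the taming error and the error in $Z$.

\begin{lemma}\label{lem:Z}
For $0\le i\le N-1$,
\begin{gather}
|f(t_i,Y_{i+1},Z_i)-G_{i+1}|\le h^\alpha\Theta+C\Delta_i,\label{tame}\\
h\Delta_i^2\le4\Var_i(D_{i+1})+Ch\varepsilon_i+h^2\E_i\Theta .\label{Zerr}
\end{gather}
\end{lemma}

\begin{proof}
If $|Z_i|\le2|z_i|+\varphi(|Y_{i+1}|)$, then \eqref{tame} follows from \hyp{TCvg}, Proposition \ref{prop:size} and \eqref{r0}. Otherwise $\varphi(|Y_{i+1}|)+|Z_i|\le2|Z_i|\le4\Delta_i$, and \eqref{tame} follows from the growth bounds on $f$ and $f^h$.

Write $H=H_{i+1}$. From \eqref{scheme},
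\[
Z_i-z_i=\big(\E_i[\wt Y_{t_{i+1}}H^*]-z_i\big)-\E_i[D_{i+1}H^*]+h\,\E_i\big[((1-\theta')G^0_{i+1}-G_{i+1})H^*\big].
\]
By \eqref{eq:refBSDE}, $\wt Y_{t_{i+1}}=\wt Y_{t_i}+z_i\Delta W_{i+1}+r$, where
\[
r=\int_{t_i}^{t_{i+1}}(\wt Z_t-z_i)\ud W_t-\int_{t_i}^{t_{i+1}}\wt F_t\ud t,\qquad\E_i|r|^2\le2h\varepsilon_i+h^2\E_i\Theta
\]
by \eqref{r0} and \eqref{r1}. Hence
\[
\E_i[\wt Y_{t_{i+1}}H^*]-z_i=z_i\,\E\big[\Delta W_{i+1}(H-\Delta W_{i+1}/h)^*\big]+\E_i[rH^*].
\]
By \hyp{AH}, the first term on the right has squared norm at most $dKh|z_i|^2$. Applying \eqref{eq:bessel} to the other terms and using \eqref{Gbound}, we obtain
\[
h\Delta_i^2\le3\Var_i(D_{i+1})+Ch\varepsilon_i+h^2\E_i\Theta+Ch^2\Delta_i^2 .
\]
For $Ch\le1/4$ this gives \eqref{Zerr}.
\end{proof}

\begin{proposition}\label{prop:step}
For $0\le i\le N-2$,
\begin{equation}\label{step}
|e_i|^2+\tfrac18h\Delta_i^2\le(1+Ch)\E_i|e_{i+1}|^2+\E_i\big[Ch(\varepsilon_i+\varepsilon_{i+1})+h\delta\Theta\big].
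\end{equation}
For the last interval,
\begin{equation}\label{last}
|e_{N-1}|^2+\tfrac18h\Delta_{N-1}^2\le\E_{N-1}\big[C|\xi-\xi^N|^2+h\Theta\big].
\end{equation}
\end{proposition}

\begin{proof}
We start from the identity
\begin{equation}\label{pyth}
|e_i|^2+\Var_i(D_{i+1})=\E_i|D_{i+1}|^2 .
\end{equation}
For $i=N-1$ we have $D_N=\wt\xi-\xi^N-hG_N$. By \eqref{eq:euler} and \eqref{Gbound},
\[
|D_N|^2\le C|\xi-\xi^N|^2+h\Theta+Ch^2\Delta_{N-1}^2 .
\]
With \eqref{Zerr} and $\varepsilon_{N-1}\le\Theta$, this proves \eqref{last} for small $h$.

Now let $i\le N-2$ and $I=[t_{i+1},t_{i+2})$. By \eqref{eq:refBSDE},
\[
D_{i+1}=e_{i+1}+\E_{i+1}\int_I(\wt F_t-G_{i+1})\ud t .
\]
Squaring and using \eqref{r0} and \eqref{Gbound},
\begin{equation}\label{square}
\E_i|D_{i+1}|^2\le\E_i|e_{i+1}|^2+2\int_I\E_i\sca{e_{i+1}}{\wt F_t-G_{i+1}}\ud t+h^2\big(\E_i\Theta+C\Delta_i^2\big).
\end{equation}
For $t\in I$, equation \eqref{eq:refBSDE} also gives
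\begin{equation}\label{split}
e_{i+1}=(\wt Y_t-Y_{i+1})-(\wt Y_t-\E_{i+1}\wt Y_t)-\E_{i+1}\int_t^{t_{i+2}}\wt F_s\ud s .
\end{equation}
We take the inner product of each of these three terms with $\wt F_t-G_{i+1}$.

\emph{The first term.} Apply Lemma \ref{lem:almost} to $\wt f_{i+1}$, at time $t_i$, with $(y,z)=(\wt Y_t,\wt Z_t)$, $(y',z')=(Y_{i+1},Z_i)$ and $v=f(t_i,Y_{i+1},Z_i)$. Then replace $v$ by $G_{i+1}$, using \eqref{tame} and Young's inequality. With $\gamma=1/128$ we get
\[
\sca{\wt Y_t-Y_{i+1}}{\wt F_t-G_{i+1}}\le\gamma|\wt Z_t-Z_i|^2+\gamma\Delta_i^2+C|\wt Y_t-Y_{i+1}|^2+\delta\Theta .
\]
By \eqref{r1} on the two consecutive intervals,
\[
\E_i|\wt Z_t-Z_i|^2\le3\E_i\big[|\wt Z_t-z_{i+1}|^2+|z_{i+1}-z_i|^2+\Delta_i^2\big]\le3\big(\E_i\varepsilon_{i+1}+\varepsilon_i+\Delta_i^2\big).
\]
By \eqref{split}, \eqref{eq:refBSDE} and \eqref{r0}, $\E_i|\wt Y_t-Y_{i+1}|^2\le2\E_i|e_{i+1}|^2+h\E_i\Theta$. Therefore
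\[
\E_i\sca{\wt Y_t-Y_{i+1}}{\wt F_t-G_{i+1}}\le4\gamma\Delta_i^2+\E_i\big[C|e_{i+1}|^2+\varepsilon_i+\varepsilon_{i+1}+\delta\Theta\big].
\]

\emph{The second term.} Since $G_{i+1}$ is $\cF_{t_{i+1}}$-measurable, it is orthogonal to $\wt Y_t-\E_{i+1}\wt Y_t$. So by \eqref{r2},
\[
-\int_I\E_{i+1}\sca{\wt Y_t-\E_{i+1}\wt Y_t}{\wt F_t-G_{i+1}}\ud t=-\int_I\Cov_{i+1}(\wt Y_t,\wt F_t)\ud t\le h\varepsilon_{i+1}.
\]

\emph{The third term.} By \eqref{r0} and \eqref{Gbound}, its inner product with $\wt F_t-G_{i+1}$ is at most $h(\Theta+\Delta_i^2)$.

\emph{Conclusion.} Inserting the three bounds in \eqref{square} and using \eqref{pyth},
\[
|e_i|^2+\Var_i(D_{i+1})\le(1+Ch)\E_i|e_{i+1}|^2+\big(\tfrac1{16}+Ch\big)h\Delta_i^2+\E_i\big[Ch(\varepsilon_i+\varepsilon_{i+1})+h\delta\Theta\big].
\]
We bound $\Var_i(D_{i+1})$ from below by \eqref{Zerr}. For $Ch\le1/16$ this gives \eqref{step}.
\end{proof}

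\subsection{Proof of convergence (Theorem \ref{thm:main})}

Let $\Xi$ denote a variable of the form $C|\xi-\xi^N|^2+\delta\Theta$, which may change from line to line. Iterating \eqref{step}, and using \eqref{last} and $\sum_j\varepsilon_j\le\Theta$, we get
\begin{equation}\label{global}
|e_i|^2+\E_i\sum_{j=i}^{N-1}h\Delta_j^2\le\E_i\Xi,\qquad0\le i\le N-1 .
\end{equation}
Now decompose
\begin{align*}
Y_{t_i}-Y_i&=(Y_{t_i}-\wt Y_{t_i})+\E_i\int_{t_i}^{t_{i+1}}\wt F_t\ud t+e_i,\\
Z_t-Z_j&=(Z_t-\wt Z_t)+(\wt Z_t-z_j)+(z_j-Z_j).
\end{align*}
In each line, the first term is controlled by Proposition \ref{prop:true}, the second by Proposition \ref{prop:reg} and the third by \eqref{global}. This proves \eqref{eq:main}, the case $i=N$ being trivial. Taking expectations gives the bound on $\ERR_N$.

Let $p>2$ and $\Xi'=\sup_t\E_t\Xi$. Doob's inequality gives $\|\Xi'\|_{p/2}\le C_p(\|\xi-\xi^N\|_p^2+\delta)$, and \eqref{eq:main} gives $\max_i|Y_{t_i}-Y_i|^2\le\Xi'$. For the $Z$-component, let $S_t$ be the part of the integral $\mathcal Z_N$ accumulated up to time $t$. For $t\in[t_i,t_{i+1})$,
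\[
S_T-S_t\le3\int_t^T|Z_s-\wt Z_s|^2\ud s+3\int_t^{t_{i+1}}|\wt Z_s-z_i|^2\ud s+3h\Delta_i^2+(S_T-S_{t_{i+1}}).
\]
We bound these four terms by Proposition \ref{prop:true}, \eqref{r0}, \eqref{global} and \eqref{eq:main} respectively. After enlarging $\Xi$, this yields $\E_t[S_T-S_t]\le\E_t\Xi'$ for all $t$. Lemma \ref{lem:garsia} then gives $\|\mathcal Z_N\|_{p/2}\le C_p\|\Xi'\|_{p/2}$, which completes the proof.\qed

%==================================================================
\section{Optimality: the whole range of taming exponents}\label{sec:opt}

We prove Theorem \ref{thm:range}. Its first part follows from Theorem \ref{thm:main}, Lemma \ref{lem:adm} and Appendix \ref{app:radial}.

\subsection{Lower bounds on the error}

Take $n=d=1$. For $f\equiv1$ and $g\equiv0$, the solution at time $0$ is $T$ and the scheme returns $T/(1+h^\alpha)$. Hence $\ERR_N\ge Th^\alpha/(1+T^\alpha)$.

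For $f\equiv0$, $g(x)=x$ and $X_t=\exp(W_t-t/2)$, the solution is $Y=Z=X$. Every $\cF_{t_i}$-measurable $Z_i$ satisfies $\E|Z_t-Z_i|^2\ge e^t-e^{t_i}\ge t-t_i$ for $t\ge t_i$, so $\ERR_N^2\ge Th/2$. This proves the second part of the theorem. In this example $\E|\xi-\xi^N|^2=e^T-(1+h)^N$ is also of exact order $h$, so both lower bounds hold for the criterion of \cite{LRS18} as well.

\subsection{Divergence for \texorpdfstring{$\alpha>1$}{alpha>1}}

The increments $hf^h$ are bounded by $h^{1-\alpha}$, so a rare event cannot by itself make the scheme explode. The mechanism is different: an oscillation starts where $g$ is large and spreads in space much faster than the Brownian motion moves.

Take $T=1$, $X=W$, $\beta=\frac12\min(\alpha-1,1)$, an odd integer $m>4\alpha/\beta$, and
\[
f(y)=-y^m,\qquad g(x)=(1+x^2)^{\beta/2},\qquad\xi^N=\xi=g(W_1).
\]
Set $S=N^{\alpha-1}$, $R=N^{\alpha/m}$ and $r=N^{1/(m-1)}$. Then $R=o(N^{\beta/4})$, and both $N^{\beta/4}$ and $r$ are $o(S)$. All statements below are for $N$ large. The scheme reads $Y_i=-\E_i\Psi(Y_{i+1})$, where $\Psi(y)=-y-hf^h(y)$ is odd and
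\[
\Psi(y)=\frac{Su}{1+u}-y,\qquad u=(y/R)^m,\qquad\text{for }y\ge0 .
\]

\emph{Step 1: truncation.} The map $\Psi$ is $2mN^\alpha$-Lipschitz. Let $(Y_i')$ be the scheme started from $\xi\wedge S$. Since $\xi>S$ forces $|W_1|>N$,
\[
\E\max_i|Y_i-Y'_i|\le(N+1)(2mN^\alpha)^N\,\E[\xi\one_{\{|W_1|>N\}}]\longrightarrow0 .
\]
As $\sup_t|Y_t|<\infty$, it suffices to show that $\max_i|Y'_i|\ge S/200$ with probability tending to one. With $\mathsf G$ a standard normal variable, we have $Y_i'=(-1)^{N-i}v_i(W_{t_i})$, where
\[
v_N=g\wedge S,\qquad v_i(x)=\E\,\Psi\big(v_{i+1}(x+\sqrt h\,\mathsf G)\big).
\]

\emph{Step 2: two properties of $\Psi$.} We claim that
\begin{equation}\label{Psi}
\Psi([-r,S])\subset[-r,S],\qquad\Psi\ge S/4\ \text{ on }[R,S/4].
\end{equation}
The second property holds because $u\ge1$ there. For the first, note that $\Psi\le S$ on $[0,\infty)$, and consider three ranges.
\begin{itemize}
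\item If $|y|\le r$, then $h|y|^{m-1}\le1$ and so $|\Psi(y)|\le|y|$.
\item If $r\le y\le S/2$, then $Su=hy^m\ge y^2/r$, so $\Psi(y)\ge\frac12\min(y^2/r,S)-y\ge-r/2$.
\item If $S/2\le y\le S$, then $\Psi(y)\ge-S/u\ge-2^mN^{\alpha-(m-1)(\alpha-1)}\ge-1$.
\end{itemize}
Thus every $v_i$ takes values in $[-r,S]$. For $i\le N-1$, the function $w_i=(v_i+r)/(S+r)$ is the convolution of the $\mathcal N(0,h)$ density with a $[0,1]$-valued function. It is continuous. A shift of the Gaussian mean and the Cauchy--Schwarz inequality give
\begin{equation}\label{harnack}
w_i(x)^2\le e^{|x-x'|^2/h}\,w_i(x'),
\end{equation}
which is the simplest case of Wang's Harnack inequality \cite{Wan97}. Let $A_i=\{w_i\ge1/100\}$.

\emph{Step 3: spreading.} Let $I=[x_*-\sqrt h,x_*+\sqrt h]$, and suppose that $v_{i+1}(I)\subset[R,S/4]$. By \eqref{Psi}, for $x\in I$,
\[
w_i(x)\ge\tfrac14\bP(x+\sqrt h\,\mathsf G\in I)\ge\tfrac14\bP(0\le\mathsf G\le2)>\tfrac1{100},
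\]
so $I\subset A_i$. The supposition holds for $i+1=N$ and $x_*=N^{1/4}$, because $g\sim N^{\beta/4}$ on $I$. It also holds if $i+1\le N-1$ and $w_{i+1}(x_*)=1/100$, because \eqref{harnack} then gives $10^{-4}/e\le w_{i+1}\le0.17$ on $I$.

\emph{Step 4: the oscillation reaches the Brownian path.} Let $\rho_i=\operatorname{dist}(W_{t_i},A_i)$. By Step 3, $\rho_{N-1}\le N^{1/4}+|W_{t_{N-1}}|$. If $0<\rho_{i+1}<\infty$, then $w_{i+1}=1/100$ at a point of $A_{i+1}$ nearest to $W_{t_{i+1}}$, and Step 3 gives
\[
\rho_i\le\big(\rho_{i+1}+|\Delta W_{i+1}|-\sqrt h\,\big)^+ .
\]
On the event that $\rho_i>0$ for all $0\le i\le N-1$, we therefore have
\[
0<N^{1/4}+|W_{t_{N-1}}|+\sum_{i=0}^{N-2}\big(|\Delta W_{i+1}|-\sqrt h\,\big).
\]
Divided by $\sqrt N$, the right side converges in probability to $\sqrt{2/\pi}-1<0$. So, with probability tending to one, $W_{t_i}\in A_i$ for some $i$. For that $i$ we have $|Y_i'|\ge(S+r)/100-r\ge S/200$. This proves the third part of Theorem \ref{thm:range}.\qed

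%==================================================================
\appendix
\section{Auxiliary results}\label{app:aux}

\subsection{Moment bounds}

We use Garsia's lemma in the following form \cite[Chapter VI]{DM82}.

\begin{lemma}\label{lem:garsia}
Let $S$ be a continuous, adapted, nondecreasing process with $S_0=0$, and let $\Xi\ge0$. If $\E_t[S_T-S_t]\le\E_t\Xi$ for all $t$, then $\|S_T\|_q\le q\|\Xi\|_q$ for all $q\ge1$.
\end{lemma}

\begin{lemma}\label{lem:adm}
The families $\xi$, $g(X^N_N)$ and $\wt\xi$ are admissible. The families $\max_i|\wt X_i|$, $h^{-1/2}|g(X^N_N)-\xi|$ and $h^{-1/2}|\wt\xi-\xi|$ are moderate.
\end{lemma}

\begin{proof}
The second statement follows from the classical $L^q$ estimates for the Euler scheme \cite{KP92}. For $\wt X$ and $\wt\xi$ we also use that $\wt b_i$ and $\wt\sigma_i$ are within $Lh$ of $b(t_i,\cdot)$ and $\sigma(t_i,\cdot)$, and that $|\wt g-g|\le Ch(1+|g|^2)$.

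Let $\eta$ be one of the three families, and consider the three cases of \hyp{Growth}. In case 1, $|\eta|$ is moderate, and so is $\eta^\sharp$ by Doob's inequality. In case 3, $\eta^\sharp$ is bounded. In case 2, Gronwall's lemma gives $|\eta|\le C(1+\sup_t|M_t|)$ for a stochastic integral $M$ whose integrand is bounded uniformly in $N$. Hence $\E\exp(2c|\eta|^2)\le C$ for some $c>0$. By Jensen's inequality $\exp(c\,\E_t|\eta|^2)\le\E_t\exp(c|\eta|^2)$, and Doob's inequality gives $\E\exp(c(\eta^\sharp)^2)\le C$. This suffices because $\nu<2$.
\end{proof}

\subsection{The semilinear heat equations}

\begin{lemma}\label{lem:pde}
For fixed $N$, the system \eqref{eq:pde} has bounded solutions $V_i$ that are smooth, with all derivatives of polynomial growth in $(x,w)$, uniformly in $\tau$.
\end{lemma}

\begin{proof}
First replace $\wt f_i$ by $\Gamma(y,z)=\chi(y)\wt f_i(y,z)$, where $\chi:\R^n\to[0,1]$ is smooth and compactly supported. Because $\pi$ has bounded range, $\Gamma$ and all its derivatives are bounded. Suppose that $U_{i+1}$ is bounded and smooth with derivatives of polynomial growth, as $\wt g$ is. Then the terminal value $V_i(h,\cdot,\cdot)$ has the same properties. With $(\mathsf P_s)$ the heat semigroup in $w$, the equation reads
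\[
V(\tau)=\mathsf P_{h-\tau}V(h)+\int_\tau^h\mathsf P_{s-\tau}\Gamma(V,\nabla_wV)(s)\ud s .
\]
On polynomially weighted spaces of bounded functions, $\nabla_w\mathsf P_s$ has norm $O(s^{-1/2})$. The right side is therefore a contraction for the norm
\[
\sup_{\tau,x,w}\ e^{-\mu(h-\tau)}(1+|x|+|w|)^{-k}\big(|V|+|\nabla_wV|\big)
\]
when $k$ and then $\mu$ are large. Each derivative of $V$ in $(x,w)$, obtained as a limit of difference quotients, solves a linear equation of the same form. That equation has bounded coefficients, and its source is bounded by a polynomial in the lower-order derivatives and their $w$-gradients. Induction on the order gives smoothness and polynomial growth in $(x,w)$, and the equation gives the regularity in $\tau$.

We have $\sca y{\Gamma(y,z)}\le C(1+|y|^2)+L|y||z|$ with $C$ independent of $\chi$. It\^o's formula along a Brownian motion then gives $\sup|V_i|^2\le e^{Ch}(\sup|U_{i+1}|^2+Ch)$. So all the $V_i$ are bounded by a number $R$ independent of $\chi$. If we choose $\chi=1$ on the ball of radius $R+1$, they solve \eqref{eq:pde}.
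\end{proof}

\subsection{Existence of a solution}\label{app:exist}

We use the following result \cite{Par99,BDHPS03}: if $\xi\in L^2$ and a deterministic driver is continuous in $y$, satisfies \hyp{Mon} and \hyp{Reg}, and is locally bounded, then the BSDE has a unique classical solution in $\mathcal S^2\times\mathcal H^2$.

It applies to the mollification $f_k$ of $f$ in the variable $y$ by $\varrho_{1/k}$. Let $(Y^k,Z^k)$ be the solution and $F^k_t=f_k(t,Y^k_t,Z^k_t)$. The bound \eqref{eq:apriori} holds uniformly in $k$, so $(F^k)$ is bounded in $\mathcal H^2$. For $l\ge k$, averaging \hyp{Mon} as in Lemma \ref{lem:almost} gives
\[
\sca{y-y'}{f_k(t,y,z)-f_l(t,y',z')}\le\tfrac14|z-z'|^2+C|y-y'|^2+\tfrac Ck\big(\varphi(|y|+1)+\varphi(|y'|+1)+|z|\big).
\]
By It\^o's formula, $\sup_t\E|Y^k_t-Y^l_t|^2+\|Z^k-Z^l\|_{\mathcal H^2}^2\le C/k$. Hence $(Y^k,Z^k)$ converges to some $(Y,Z)$, and $F^k\rightharpoonup F$ weakly in $\mathcal H^2$ along a subsequence. The integral equation passes to the limit and provides a version of $Y$ in $\mathcal S^2$.

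For fixed $y'$, the same averaging gives
\[
\sca{y'-Y^k_t}{f(t,y',Z^k_t)-F^k_t}\le L\big(|y'-Y^k_t|+\tfrac1k\big)^2+\tfrac1k\big(\varphi(|y'|)+\varphi(|Y^k_t|+1)+2L|Z^k_t|\big).
\]
Multiply by a bounded nonnegative progressive process, integrate, and let $k\to\infty$. This shows that, almost everywhere, the inequality defining $F_t\in\ff(t,Y_t,Z_t)$ holds for all rational $y'$.

Finally let $y'$ be arbitrary. Take rational points $y_j\to(y'+Y_t)/2$ along which the bounded sequence $f(t,y_j,Z_t)$ converges to some $w$. The inequality at $y_j$, and \hyp{Mon} between $y'$ and $y_j$, give in the limit
\[
\sca{y'-Y_t}{w-F_t}\le\tfrac L2|y'-Y_t|^2,\qquad\sca{y'-Y_t}{f(t,y',Z_t)-w}\le\tfrac L2|y'-Y_t|^2 .
\]
Their sum is the required inequality at $y'$.

%==================================================================
\section{Verifications for some tamed drivers}\label{app:ver}

\subsection{The tamed drivers of \texorpdfstring{\cite{LRS18}}{Lionnet, dos Reis and Szpruch}}\label{app:LRS}

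There $\varphi(r)=C(1+r)^m$. The assumptions of that paper imply that $f^h$ is Lipschitz in $z$, uniformly in $h$, and that
\[
|f^h|\le|f|,\qquad|f^h(t,y,z)|\le C\big(h^{-1/2}(1+|y|)+|z|\big),\qquad\sca y{f^h(t,y,0)}\le C(1+|y|^2).
\]
These give \hyp{TGrowth} and \hyp{TStab}. The first of its three consistency conditions implies \hyp{TCvg} with the same $\alpha$. The other two bound $|f-f^h|$ by a polynomial in $|y|$ and $|z|$ times $\one_{\{\zeta>r_0h^{-\beta}\}}$, with $\zeta=|f|$ or $\zeta=|y|$. This indicator is at most $(\zeta h^\beta/r_0)^l$ for every $l>0$, so \hyp{TCvg} then holds for every $\alpha$.

\subsection{Radial tamings with exponent up to one}\label{app:radial}

Let $0<\alpha\le1$ and $f^h=\mathcal T(f)$, where $\mathcal T(v)=v/(1+h^\alpha|v|)$. Then $|f^h|\le|f|$ and $|f-f^h|\le h^\alpha|f|^2$, which give \hyp{TGrowth} and \hyp{TCvg}.

For \hyp{TStab} we use a classical coercivity property of monotone maps (see e.g.\ \cite{Cep98}). Let $\rho>0$ and $v=f(t,y,z)$, and suppose $v\ne0$, the other case being trivial. Assumption \hyp{Mon} with $y'=-\rho v/|v|$ gives
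\[
\sca yv+\rho|v|=\sca{y-y'}v\le(|y|+\rho)\big(\varphi(\rho)+L|z|\big)+L(|y|+\rho)^2\le C_\rho(1+|y|)(1+|y|+|z|).
\]
Since $\mathcal T(v)$ is $v$ times a number in $[0,1]$, the same upper bound holds for $\sca y{\mathcal T(v)}+\rho|\mathcal T(v)|$. Take $\rho=3\max(1,T)$, so that $3h|\mathcal T(v)|\le3h^{1-\alpha}\le\rho$. As $\mathcal T$ is $1$-Lipschitz,
\[
h|f^h(t,y,z)|^2+h|f^h(t,y,0)|^2\le3h|\mathcal T(v)|^2+2L^2h|z|^2\le\rho|\mathcal T(v)|+2L^2h|z|^2 .
\]
This proves \hyp{TStab}.

The same argument applies when $\mathcal T$ is the projection on the ball of radius $h^{-\beta}$, $0<\beta\le1$. In that case $|f-f^h|\le h^{\beta l}|f|^{l+1}$ for every $l>0$, so the order is $1/2$ for all such $\beta$.

\subsection{The untamed scheme for bounded terminal conditions}\label{app:bounded}

Let $f^h(t,y,z)=f(t,y,z)\one_{\{\varphi(|y|)\le h^{-1/2}\}}$. Then $|f^h|\le|f|$, $h|f^h|^2\le2+2L^2h|z|^2$ and $|f-f^h|\le h^{1/2}\varphi(|y|)|f|$. With \eqref{eq:vbounds}, these give our three assumptions with $\alpha=1/2$. If $g$ is bounded and $\xi^N=g(X^N_N)$, Proposition \ref{prop:size} bounds all the $|Y_i|$ by a constant. For small $h$ the cut-off is therefore never active. So the explicit scheme with the original driver $f$ has order $1/2$, whatever the growth and the regularity of $f$ in $y$.

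%==================================================================
\begin{thebibliography}{BDH$^+$03}

\bibitem[BDH$^+$03]{BDHPS03} Ph.~Briand, B.~Delyon, Y.~Hu, E.~Pardoux and L.~Stoica, \emph{$L^p$ solutions of backward stochastic differential equations}, Stochastic Process. Appl. 108 (2003), 109--129.

\bibitem[BT04]{BT04} B.~Bouchard and N.~Touzi, \emph{Discrete-time approximation and Monte-Carlo simulation of backward stochastic differential equations}, Stochastic Process. Appl. 111 (2004), 175--206.

\bibitem[C\'ep98]{Cep98} E.~C\'epa, \emph{Probl\`eme de Skorohod multivoque}, Ann. Probab. 26 (1998), 500--532.

\bibitem[DM82]{DM82} C.~Dellacherie and P.-A.~Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.

\bibitem[EKKL22]{EKKL22} M.~Eisenmann, M.~Kov\'acs, R.~Kruse and S.~Larsson, \emph{Error estimates of the backward Euler--Maruyama method for multi-valued stochastic differential equations}, BIT 62 (2022); arXiv:1906.11538.

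\bibitem[HJK12]{HJK12} M.~Hutzenthaler, A.~Jentzen and P.~E.~Kloeden, \emph{Strong convergence of an explicit numerical method for SDEs with nonglobally Lipschitz continuous coefficients}, Ann. Appl. Probab. 22 (2012), 1611--1641.

\bibitem[IZZ18]{IZZ18} K.~Ito, Y.~Zhang and J.~Zou, \emph{Fully discrete schemes and their analyses for forward-backward stochastic differential equations}, arXiv:1804.10944.

\bibitem[KP92]{KP92} P.~E.~Kloeden and E.~Platen, \emph{Numerical Solution of Stochastic Differential Equations}, Springer, 1992.

\bibitem[Lio16]{Lio16} A.~Lionnet, \emph{Adapted time-steps explicit scheme for monotone BSDEs}, arXiv:1612.00077.

\bibitem[LRS15]{LRS15} A.~Lionnet, G.~dos Reis and L.~Szpruch, \emph{Time discretization of FBSDE with polynomial growth drivers and reaction--diffusion PDEs}, Ann. Appl. Probab. 25 (2015), 2563--2625.

\bibitem[LRS16]{LRS16} A.~Lionnet, G.~dos Reis and L.~Szpruch, \emph{Full-Projection explicit FBSDE scheme for parabolic PDEs with superlinear nonlinearities}, arXiv:1612.00078.

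\bibitem[LRS18]{LRS18} A.~Lionnet, G.~dos Reis and L.~Szpruch, \emph{Convergence and qualitative properties of modified explicit schemes for BSDEs with polynomial growth}, Ann. Appl. Probab. 28 (2018), 2544--2591. Statements are quoted from the 2016 version, arXiv:1607.06733.

\bibitem[MR12]{MR12} L.~Maticiuc and E.~Rotenstein, \emph{Numerical schemes for multivalued backward stochastic differential systems}, Cent. Eur. J. Math. 10 (2012), 693--702.

\bibitem[NSV00]{NSV00} R.~H.~Nochetto, G.~Savar\'e and C.~Verdi, \emph{A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations}, Comm. Pure Appl. Math. 53 (2000), 525--589.

\bibitem[Par99]{Par99} E.~Pardoux, \emph{BSDEs, weak convergence and homogenization of semilinear PDEs}, in: Nonlinear Analysis, Differential Equations and Control, Kluwer, 1999, 503--549.

\bibitem[Roc69]{Roc69} R.~T.~Rockafellar, \emph{Local boundedness of nonlinear, monotone operators}, Michigan Math. J. 16 (1969), 397--407.

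\bibitem[Rul96]{Rul96} J.~Rulla, \emph{Error analysis for implicit approximations to solutions to Cauchy problems}, SIAM J. Numer. Anal. 33 (1996), 68--87.

\bibitem[Sab13]{Sab13} S.~Sabanis, \emph{A note on tamed Euler approximations}, Electron. Commun. Probab. 18 (2013), no.~47.

\bibitem[Wan97]{Wan97} F.-Y.~Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields 109 (1997), 417--424.

\bibitem[Zha04]{Zha04} J.~Zhang, \emph{A numerical scheme for BSDEs}, Ann. Appl. Probab. 14 (2004), 459--488.

\end{thebibliography}
\end{document}
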